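\documentclass[10pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\range}{\llbracket 1,n \rrbracket}

\title{A short coupling proof that the first positions of a uniform parking function are nearly independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bellin proved that the first $k$ places of a uniform parking function of size $n$ are close to independent uniform variables, in total variation distance if $k=o(\sqrt n)$ and in Kolmogorov distance if $k=o(n)$, with a rate in both cases. We give a short elementary proof of this theorem in a stronger form: for all $1\le k\le n$, the two distances are at most $10k/\sqrt n$ and $10\sqrt{k/n}$ respectively. Both bounds come from one coupling, in which the entries of a parking function are overwritten by independent uniform values whenever this is allowed. The only outside results needed are the number of parking functions and Stirling's formula.
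\end{abstract}

\section{Introduction}

For a map $\sigma:\range\to\range$, set $N_t(\sigma):=\#\{j:\sigma(j)\le t\}$. We call $\sigma$ a \textit{parking function} of size $n$ when
\begin{equation}
\label{def}
N_t(\sigma)\ge t\qquad\text{for all } t\in\range,
\end{equation}
that is, when its $t$-th smallest entry is at most $t$ for every $t$. The set $P_n$ of these maps is stable under permuting the entries and under decreasing an entry. It goes back to the work of Konheim and Weiss \cite{konheim} on hashing, where it is proved that $|P_n|=(n+1)^{n-1}$. See \cite{yan} for the combinatorial theory and \cite{diaconis} for the probabilistic one.

Let $\pi_n$ be uniform in $P_n$, and let $U_1,\dots,U_n$ be independent and uniform in $\range$. For $1\le k\le n$ we compare the laws of $(\pi_n(1),\dots,\pi_n(k))$ and $(U_1,\dots,U_k)$ through the total variation distance, normalised as in \cite{bellin},
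\[
d_{TV}(k,n):=\sum_{i_1,\dots,i_k=1}^n\left|\Prob(\pi_n(1)=i_1,\dots,\pi_n(k)=i_k)-\frac1{n^k}\right|,
\]
and through the Kolmogorov distance
\[
d_K(k,n):=\max_{1\le i_1,\dots,i_k\le n}\left|\Prob(\pi_n(1)\le i_1,\dots,\pi_n(k)\le i_k)-\frac{i_1\cdots i_k}{n^k}\right|.
\]
Diaconis and Hicks \cite[Corollary 6 and Theorem 3]{diaconis} obtained $d_{TV}(1,n)\to0$, as well as $d_K(k_n,n)\to0$ for $k_n=o(\sqrt{n/\log n})$. Bellin \cite[Theorem 1]{bellin} then proved that
\begin{align}
\label{bellin i}
d_{TV}(k_n,n)&=O\left(\frac{k_n}{\sqrt n}\right) &&\text{if } k_n=o(\sqrt n),\\
\label{bellin ii}
d_K(k_n,n)&=O\left(\frac{\sqrt n}{k_n}+\left(\frac{k_n}n\right)^{0.19}\right) &&\text{if } k_n=o(n)\text{ and }\sqrt n=o(k_n).
\end{align}
His proof passes through Cayley trees to a random walk conditioned to be an excursion, for which it establishes monotonicity properties and moment bounds. For \eqref{bellin ii} it also uses a finite de Finetti theorem of Bobkov and a decomposition of $\range$ into many scales.

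More recently Kortchemski \cite[Theorem 1.1]{kortchemski} showed that, for $n\ge2$, the exact order of $d_{TV}(k,n)$ is $1\wedge\sqrt{k\log(k+1)/n}$. His argument relies on the theory of Lorentzian polynomials, a strengthened Han inequality and a comparison theorem for product measures. This result contains \eqref{bellin i}. It also shows that \eqref{bellin ii} cannot be deduced from a bound on $d_{TV}$, which stops tending to $0$ at the scale $n/\log n$.

Our purpose is to prove both \eqref{bellin i} and \eqref{bellin ii} without any of these tools, in the following form.

\begin{thm}
\label{main thm}
For all integers $1\le k\le n$,
\begin{enumerate}
\item $\displaystyle d_{TV}(k,n)\le 10\,\frac{k}{\sqrt n}$,
\item $\displaystyle d_K(k,n)\le 10\,\sqrt{\frac kn}$.
\end{enumerate}
\end{thm}

\begin{rem}
Item (i) gives \eqref{bellin i}, although not the sharper estimate of \cite{kortchemski}. Item (ii) gives \eqref{bellin ii} because $k/n\le1$. It raises the exponent from $0.19$ to $1/2$, and it removes both the term $\sqrt n/k_n$ and the assumptions on $k_n$.
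\end{rem}

The idea is to start from a uniform parking function and, for $j=1,\dots,n$ in turn, to replace its $j$-th entry by $U_j$ unless this would violate \eqref{def}. The outcome is again a uniform parking function, and a replacement is rarely refused (Proposition \ref{coupling} below). The same construction extends the central limit theorem of \cite[Corollary 2 (i)]{bellin} from $k_n=o(\sqrt n)$ to $k_n=o(n)$.

\begin{cor}
\label{cor sum}
Suppose that $k_n\to\infty$ and $k_n=o(n)$. Then
\[
\sqrt{\frac{12}{k_n}}\left(\frac{\pi_n(1)+\dots+\pi_n(k_n)}n-\frac{k_n}2\right)
\]
converges in distribution to a standard normal variable.
\end{cor}

Several ingredients are borrowed. The replacement rule is the Metropolis update \cite{metropolis}, run for a single sweep from equilibrium. The count in the proof of Lemma \ref{refusal} is the shuffle decomposition of \cite[Theorem 1 and Corollary 1]{diaconis}, where an earlier use by Knuth is also pointed out. Terms of the same form are estimated by Stirling's formula in \cite[Lemma 2.1]{kortchemski} in order to study the law of $\pi_n(1)$. The geometric factors of section \ref{sec kol} have a counterpart in \cite[Section 4]{bellin}. What we add is the use of the sweep as a coupling, which reduces both distances to an estimate about a single entry.

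Section \ref{sec coupling} constructs the coupling. Items (i) and (ii) of Theorem \ref{main thm} are deduced from it in sections \ref{sec tv} and \ref{sec kol}, and Corollary \ref{cor sum} in section \ref{sec sum}.

\section{Coupling between parking functions and uniform sequences}
\label{sec coupling}

This section establishes the following result, on which the rest of the paper is based.

\begin{prop}
\label{coupling}
One can define $\pi_n$ and $(U_1,\dots,U_n)$ on a common probability space so that, for every $j\in\range$,
\begin{enumerate}
\item $\pi_n(j)\le U_j$,
\item the pair $(\pi_n(j),U_j)$ is independent of $(U_{j+1},\dots,U_n)$,
\item for every integer $0\le i\le n$,
\[
\Prob\bigl(\pi_n(j)\ne U_j,\ U_j>i\bigr)\le\frac{5\sqrt{n-i}}n.
\]
\end{enumerate}
\end{prop}

For $\sigma\in P_n$ and $j,u\in\range$, write $\sigma^{j\to u}$ for the map obtained from $\sigma$ by changing its $j$-th entry to $u$. We need one estimate, which is proved at the end of the section.

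\begin{lemma}
\label{refusal}
If $\sigma$ is uniform in $P_n$, then for all $j,u\in\range$,
\[
\Prob\bigl(\sigma^{j\to u}\notin P_n\bigr)\le\frac5{2\sqrt{n-u+1}}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{coupling}]
Take $\sigma_0$ uniform in $P_n$ and independent of $(U_1,\dots,U_n)$. For $j=1,\dots,n$ define
\[
\sigma_j:=
\begin{cases}
\sigma_{j-1}^{\,j\to U_j}&\text{if this map belongs to }P_n,\\
\sigma_{j-1}&\text{otherwise.}
\end{cases}
\]
In the second case we say that $U_j$ is \textit{refused}. Note that $U_j$ is independent of $\sigma_{j-1}$. Step $j$ therefore moves from a parking function to a different one with probability $1/n$ if they differ only in their $j$-th entry, and with probability $0$ otherwise. Its transition matrix is symmetric, so it preserves the uniform law. Hence every $\sigma_j$ is uniform in $P_n$, and we set $\pi_n:=\sigma_n$.

Only step $j$ can modify the $j$-th entry. Thus $\pi_n(j)=\sigma_j(j)$ is a function of $\sigma_0,U_1,\dots,U_j$, which gives (ii). If $U_j$ is not refused then $\pi_n(j)=U_j$. If it is refused then $\pi_n(j)=\sigma_{j-1}(j)<U_j$, since decreasing an entry is always allowed. This gives (i). Finally, by conditioning on $U_j$ and applying Lemma \ref{refusal} to $\sigma_{j-1}$,
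\[
\Prob\bigl(\pi_n(j)\ne U_j,\ U_j>i\bigr)
=\frac1n\sum_{u=i+1}^n\Prob\bigl(\sigma_{j-1}^{\,j\to u}\notin P_n\bigr)
\le\frac5{2n}\sum_{m=1}^{n-i}\frac1{\sqrt m}
\le\frac{5\sqrt{n-i}}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{refusal}]
Changing the $j$-th entry to $u$ lowers $N_t$ only when $\sigma(j)\le t<u$, and then by exactly one. By \eqref{def} and a union bound,
\[
\Prob\bigl(\sigma^{j\to u}\notin P_n\bigr)\le\sum_{t=1}^{u-1}b_t,
\qquad\text{where } b_t:=\Prob\bigl(N_t(\sigma)=t,\ \sigma(j)\le t\bigr).
\]
A map $\sigma$ with $N_t(\sigma)=t$ belongs to $P_n$ if and only if its $t$ entries that are at most $t$ form an element of $P_t$ and its other entries, decreased by $t$, form an element of $P_{n-t}$. The positions of the first group must include $j$, which leaves $\binom{n-1}{t-1}=\frac tn\binom nt$ choices for them. So
\[
b_t=\frac tn\binom nt\frac{|P_t|\,|P_{n-t}|}{|P_n|}=\frac tn\,\frac{w_t\,w_{n-t}}{w_n},
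\qquad\text{where } w_m:=\frac{|P_m|}{e^m\,m!}=\frac{(m+1)^m}{e^m\,(m+1)!}.
\]
Stirling's inequalities $\sqrt{2\pi s}\,(s/e)^s\le s!\le e\sqrt s\,(s/e)^s$, valid for all integers $s\ge1$, show with $s=m+1$ that $1\le(m+1)^{3/2}w_m\le e/\sqrt{2\pi}$. Since $e^2/(2\pi)<5/4$ and $(n+1)/(t+1)\le n/t$, we get
\[
b_t\le\frac54\,\frac tn\left(\frac{n+1}{(t+1)(n-t+1)}\right)^{3/2}
\le\frac54\,\frac{\sqrt n}{\sqrt t\,(n-t+1)^{3/2}}
\le\frac54\int_{t-1}^t\frac{\sqrt n\,dx}{\sqrt x\,(n-x)^{3/2}}.
\]
The integrand is the derivative of $2\sqrt{x/(n(n-x))}$, so
\[
\sum_{t=1}^{u-1}b_t\le\frac52\sqrt{\frac{u-1}{n(n-u+1)}}\le\frac5{2\sqrt{n-u+1}}.\qedhere
\]
\end{proof}

From now on $\pi_n$ and $(U_1,\dots,U_n)$ are coupled as in Proposition \ref{coupling}.

\section{Bound for the total variation distance}
\label{sec tv}

\begin{proof}[Proof of Theorem \ref{main thm} (i)]
Taking $i=0$ in Proposition \ref{coupling} (iii) gives
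\begin{equation}
\label{one entry}
\Prob(\pi_n(j)\ne U_j)\le\frac5{\sqrt n}.
\end{equation}
The $\ell^1$ distance between the laws of two random vectors is at most twice the probability that the vectors differ. Therefore
\[
d_{TV}(k,n)\le2\sum_{j=1}^k\Prob(\pi_n(j)\ne U_j)\le\frac{10k}{\sqrt n}.\qedhere
\]
\end{proof}

\section{Bound for the Kolmogorov distance}
\label{sec kol}

Here the union bound is refined by looking only at the last $U_j$ that exceeds its threshold.

\begin{proof}[Proof of Theorem \ref{main thm} (ii)]
Fix $i_1,\dots,i_k\in\range$. We have to bound $|\Prob(A)-\Prob(B)|$, where
\[
A:=\{\pi_n(j)\le i_j\text{ for all }j\le k\},\qquad B:=\{U_j\le i_j\text{ for all }j\le k\}.
\]
Neither $\Prob(A)$ nor $\Prob(B)$ changes when the $i_j$ are permuted, so we may assume $i_1\ge\dots\ge i_k$. By Proposition \ref{coupling} (i) we have $B\subset A$, hence $|\Prob(A)-\Prob(B)|=\Prob(A\setminus B)$.

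On $A\setminus B$, let $j\le k$ be the largest index such that $U_j>i_j$. Then $\pi_n(j)\ne U_j$, because $\pi_n(j)\le i_j$. Moreover $U_\ell\le i_\ell\le i_j$ for all $j<\ell\le k$. Writing $y_j:=i_j/n$ and using Proposition \ref{coupling} (ii) and (iii), we obtain
\[
\Prob(A\setminus B)\le\sum_{j=1}^k\Prob\bigl(\pi_n(j)\ne U_j,\ U_j>i_j\bigr)\,y_j^{\,k-j}
\le\frac5{\sqrt n}\sum_{j=1}^k\sqrt{1-y_j}\;y_j^{\,k-j}.
\]
For $y\in(0,1]$ and an integer $r\ge0$ we have $(r+1)(1-y)y^{2r}\le(1-y)(1+y+\dots+y^r)\le1$, so that $\sqrt{1-y}\;y^r\le1/\sqrt{r+1}$. It follows that
\[
\Prob(A\setminus B)\le\frac5{\sqrt n}\sum_{j=1}^k\frac1{\sqrt{k-j+1}}\le10\sqrt{\frac kn}.\qedhere
\]
\end{proof}

\section{Sum of the first parking places}
\label{sec sum}

\begin{proof}[Proof of Corollary \ref{cor sum}]
Write $k=k_n$. The difference $U_j-\pi_n(j)$ lies between $0$ and $n$, so \eqref{one entry} yields
\[
\frac1{n\sqrt k}\,\mathbb E\left|\sum_{j=1}^kU_j-\sum_{j=1}^k\pi_n(j)\right|\le5\sqrt{\frac kn}\longrightarrow0.
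\]
It is therefore enough to prove the statement with $U_j$ in place of $\pi_n(j)$. The vector $(U_j)_{j\le k}$ has the law of $(\lceil n\xi_j\rceil)_{j\le k}$, where $\xi_1,\xi_2,\dots$ are independent and uniform in $(0,1)$. Replacing each $\lceil n\xi_j\rceil/n$ by $\xi_j$ changes the normalised sum by at most $\sqrt{12k}/n$, which tends to $0$. The central limit theorem for the $\xi_j$, which have mean $1/2$ and variance $1/12$, finishes the proof.
\end{proof}

\end{document}
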